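\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\gal}{Gal}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\KK}{\mathbf K}
\newcommand{\kk}{\mathbf k}

\title[Uniformly non-abelian dynamical Galois groups]{Uniformly non-abelian dynamical Galois groups for unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjecture of Andrews and Petsche, which describes the pairs $(f,\alpha)$ over a number field $K$ with abelian dynamical Galois group, has recently become a theorem. We prove a uniform version of it for unicritical polynomials: if $f$ has degree $d\ge4$ and is not conjugate to $x^d$, then the Galois group of $f^N-\alpha$ is non-abelian for an $N$ depending only on $d$ and $[K:\Q]$. In degrees $2$ and $3$ we obtain the same conclusion for post-critically finite polynomials, for one-parameter families and for integral pairs. We also show that, for fixed $K$ and $d\ge4$, the value $N=4$ works with finitely many exceptions up to conjugacy, and that this is optimal.

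The proof turns commutation relations into points on a curve that does not depend on $(f,\alpha)$. The traces of these points then contradict Faltings' theorem on subvarieties of abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}
The iterated preimages of a root of unity under $x^d$ generate an abelian extension of $\Q$, and Lubin--Tate theory provides many similar towers over local fields. Over number fields they are rare. Let $K$ be a field, $f\in K[x]$ a polynomial of degree $d\ge2$ and $\alpha\in K$. We write
$$T_\infty(f,\alpha)=\bigcup_{n\ge0}f^{-n}(\alpha),\qquad G_n(f,\alpha)=\gal(K(f^{-n}(\alpha))/K),$$
and $G_\infty(f,\alpha)=\varprojlim G_n(f,\alpha)$. The following statement was conjectured by Andrews and Petsche \cite{AP}; here $T_d$ is the $d$-th Chebyshev polynomial.

\begin{theorem}[{\cite[Theorem 1.6]{FP26}, \cite[Theorem 7.13]{JSX}}]\label{AP}
Let $K$ be a number field and suppose that $T_\infty(f,\alpha)$ is infinite. Then $G_\infty(f,\alpha)$ is abelian if and only if $(f,\alpha)$ is $K^{\mathrm{ab}}$-conjugate to $(x^d,\zeta)$ or to $(\pm T_d,\zeta+\zeta^{-1})$ for a root of unity $\zeta$.
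\end{theorem}

Let us recall how this was reached. Quadratic polynomials over $\Q$ were treated in \cite{AP,FP20}. Ferraguti, Ostafe and Zannier \cite{FOZ} reduced the problem to post-critically finite (PCF) maps, and Leung and Petsche \cite{LP} to preperiodic basepoints. For unicritical polynomials, Ferraguti and Pagano \cite{FP23} settled the case of a periodic critical point and the monic case over quadratic fields. They also proved that, outside a finite set of polynomials $ax^d+1$, each of them has only finitely many abelian basepoints in $K$. The general case was obtained in 2026 by Ferraguti--Pagano \cite{FP26} and by Ji--Song--Xie \cite{JSX}.

Theorem \ref{AP} concerns one pair at a time, and its proofs rest on the equidistribution of small points for the given map. It leaves open the possibility that, as $f$ and $\alpha$ vary, the tower stays abelian for arbitrarily many steps. In this paper we rule this out for unicritical polynomials of degree at least $4$, uniformly over number fields of bounded degree.

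\begin{theorem}\label{main}
Let $d\ge4$ and $D\ge1$. There exists $N=N(d,D)$ with the following property. If $K$ is a number field of degree at most $D$, and $f\in K[x]$ is unicritical of degree $d$ and not $\Qb$-conjugate to $x^d$, then $G_N(f,\alpha)$ is non-abelian for every $\alpha\in K$.
\end{theorem}

Power maps must be excluded, since $G_n(x^d,2^{d^n})$ is abelian for every $n$. The dependence on $D$ is needed too, since $K$ could contain $f^{-n}(\alpha)$.

A polynomial $u(x-v)^d+w\in K[x]$ with $w\neq v$ is conjugate, by the affine map sending $(v,w)$ to $(0,1)$, to
$$f_a=ax^d+1$$
for a unique $a\in K^\times$. Our pairs are thus parametrized by the $(a,\alpha)$-plane, and Theorem \ref{main} is a statement about points of bounded degree on a tower of surfaces. We start from the commutator computation underlying the $1$-dimensionality principle of \cite[Section 2]{FP23}. The relations that we extract from it are \emph{homogeneous} in a node $\beta$ of the tree and a point $c_i$ of the critical orbit. Hence the ratios $\beta/c_i$ lift to a curve that depends on neither $a$ nor $\alpha$. Taking traces to its Jacobian removes the dependence on $K$. By Faltings' theorem the differentials of these traces span a finite-dimensional space, and Kummer theory shows that they do not. Theorem \ref{AP} is used only for individual PCF pairs. For the other polynomials the method gives more.

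\begin{theorem}\label{solvable}
Let $d\ge5$ and $D,\ell\ge1$. There exists $N=N(d,D,\ell)$ such that $G_N(f,\alpha)$ has derived length greater than $\ell$ for every number field $K$ of degree at most $D$, every unicritical non-PCF $f\in K[x]$ of degree $d$ and every $\alpha\in K$.
\end{theorem}

We next turn to low degrees. Call a unicritical polynomial \emph{special} if it is conjugate over an algebraic closure to $x^d$ or to $x^2-2$. Thus $f_a$ is special exactly when $(d,a)=(2,-2)$.

\begin{theorem}\label{low}
Let $d\ge2$ and $D\ge1$. Consider the triples $(K,f,\alpha)$ with $[K:\Q]\le D$, $\alpha\in K$ and $f\in K[x]$ unicritical, non-special and of degree $d$. For each of the following classes there is an $N$ such that $G_N(f,\alpha)$ is non-abelian throughout the class:
\begin{enumerate}
\item $f$ is PCF;
\item $f=f_a$ and $(a,\alpha)$ lies on a given plane curve over $\Qb$;
\item $f=x^d+b$, and $b,\alpha$ are integral outside at most $s$ primes of $K$, for a given $s$;
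\item $d=3$ and $K$ is a given number field not containing $\sqrt{-3}$.
\end{enumerate}
\end{theorem}

Part (1) is a uniform version of \cite[Theorem 1.2]{FP23} in every degree. We have not been able to prove Theorem \ref{main} for all non-special polynomials of degree $2$ or $3$. Remark \ref{barrier} explains the obstacle and deduces that statement from Lang's conjecture. Our values of $N$ are ineffective, but if one allows finitely many exceptions then the optimal level can be found. The following sharpens \cite[Theorem 1.4]{FP23} for $d\ge 4$.

\begin{theorem}\label{four}
\begin{enumerate}
\item Let $d\ge4$ and let $K$ be a number field. Then $G_4(f_a,\alpha)$ is abelian for only finitely many $(a,\alpha)\in K^\times\times K$.
\item Let $K=\Q$, and let $d=3$ or $d\ge5$. Then $G_3(f_a,\alpha)$ is non-abelian for all $(a,\alpha)\in\Q^\times\times\Q$.
\end{enumerate}
\end{theorem}

Neither level can be lowered. If $K$ contains the $d$-th roots of unity then $G_3(1-(x/u)^d,1)$ is abelian for every $u\in K^\times$, and $G_2(1-x^d,1)$ is abelian over $\Q$.

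Finally we mention some related work on uniformity. Hindes \cite{Hin} studied whether maximality of a quadratic arboreal representation is decided at a bounded level; see also Stoll \cite{Sto}. For uniform boundedness of preperiodic points of unicritical polynomials, see Zhang \cite{Zha}. Our use of gonality for one-parameter families follows a strategy found in Cadoret--Tamagawa \cite{CT}, Doyle--Poonen \cite{DP} and Ji--Xie \cite{JX}. Studying points of bounded degree through their traces in a Jacobian is the method of \cite{AH,Fre}.

\section{Commutators and Kummer relations}
All fields have characteristic zero. We denote by $\mu_d$ the group of $d$-th roots of unity and by $\rho$ a generator. We write $f=f_a$, always with $a\ne0$, and $c_i=c_i(a)=f^i(0)$. The elements of $T_\infty(f,\alpha)$ are called \emph{nodes}, and the elements of $f^{-1}(z)$ are the \emph{children} of $z$. We say that $z$ is \emph{regular} if $z\ne c_i$ for all $i\ge1$. The children of a regular node are regular and non-zero, and form a coset of $\mu_d$.

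\begin{lemma}\label{regular}
The set $T_\infty(f,\alpha)$ contains a regular node. In particular it is infinite.
\end{lemma}
\begin{proof}
At most one point has two preimages in the forward orbit of $0$, while every point other than $1$ has $d$ preimages. If all nodes were in that orbit, there would thus be at most two nodes. But $f^{-2}(\alpha)$ has at least two elements, so $f^{-3}(\alpha)$ has at least three.
\end{proof}

\subsection{The characters of a node}
In the rest of this section $F$ is a field containing $\mu_d$, $a$ and a regular basepoint $\alpha$, and $H=G_\infty(f,\alpha)$ is taken over $F$. A subscript $z$ on a group denotes the stabilizer of $z$.

Let $z$ be a node and $i\ge1$. Choose one child of each $w\in f^{-(i-1)}(z)$ and let $r_{z,i}$ be their product. Evaluating $f^{i-1}(x)-z$ at $x=1$ gives
\begin{equation}\label{root}
r_{z,i}^d=\prod_w\frac{w-1}{a}=\kappa_i\,(z-c_i),
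\end{equation}
where $\kappa_i$ is, up to sign, a power of $a$, and does not depend on $z$. Define the character $\chi_{z,i}\colon H_z\to\mu_d$ by $\chi_{z,i}(h)=h(r_{z,i})/r_{z,i}$. For $\sigma\in H$ and $h\in H_z$ we have
\begin{equation}\label{formulas}
\chi_{\sigma z,i}(\sigma h\sigma^{-1})=\chi_{z,i}(h),\qquad \chi_{z,i}(h)=\prod_{O}\chi_{w_O,1}(h^{\#O}),
\end{equation}
where $O$ runs over the cycles of $h$ on $f^{-(i-1)}(z)$ and $w_O\in O$. The first identity holds because $\sigma(r_{z,i})\in\mu_d\,r_{\sigma z,i}$. The second is obtained by grouping the factors of $r_{z,i}$ by cycles.

The next lemma extends the computation of \cite[Proposition 2.2]{FP23} to abelian normal subgroups.

\begin{lemma}\label{commutator}
Let $A$ be an abelian normal subgroup of $H$ and let $\beta$ be a child of a node. Suppose that $\sigma\beta=\varepsilon\beta$ with $\sigma\in A$ and $\varepsilon\in\mu_d$. For $z\in\mu_d\beta$ consider the character $\psi_{z,i}=\chi_{\varepsilon z,i}/\chi_{z,i}$ of $H_\beta$. Then for $h\in H_\beta$ the element $g=\sigma^{-1}h\sigma h^{-1}$ lies in $A_\beta$, and
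$$\psi_{z,i}(h)=\chi_{z,i}(g),\qquad \psi_{z,i}|_{A_\beta}=1,\qquad \psi_{\varepsilon z,i}=\psi_{z,i}.$$
\end{lemma}
\begin{proof}
All elements of $\mu_d\beta$ have stabilizer $H_\beta$, so $\sigma$ normalizes $H_\beta$ and $g\in A_\beta$. By \eqref{formulas} we have $\chi_{\varepsilon z,i}(h)=\chi_{z,i}(\sigma^{-1}h\sigma)$, which is the first identity. The second follows because $A$ is abelian. Applied to $g$ it reads $\chi_{\varepsilon z,i}(g)=\chi_{z,i}(g)$, which is the third.
\end{proof}

If $A\ne1$ then such $\sigma,\beta$ exist with $\varepsilon\ne1$: take any $\sigma\ne1$ in $A$, and a node of minimal level that it moves.

\begin{corollary}\label{ratio}
If $H$ is abelian, there are a child $\beta$ of a node and $\varepsilon\in\mu_d\setminus\{1\}$ such that $(\varepsilon\beta-c_i)/(\beta-c_i)$ is a $d$-th power in $F(\beta)$ for all $i\ge1$.
\end{corollary}
\begin{proof}
If $H=1$ any choice works, by \eqref{root}. Otherwise take $A=H$ in Lemma \ref{commutator}.
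\end{proof}

\subsection{Homogeneous relations}
To let the number field vary, we will have to descend to a subfield over which $H$ is only virtually abelian. We now find relations that survive this descent.

\begin{definition}
A \emph{pattern} is a function $e\colon\mu_d\to\{0,\dots,d-1\}$ whose values add up to $2d$. It is \emph{asymmetric} if it is not invariant under any non-trivial translation of $\mu_d$. We put
$$\Phi_e(X,C)=\prod_{\zeta\in\mu_d}(\zeta X-C)^{e(\zeta)},\qquad R_e(X)=\Phi_e(X,1).$$
Let $\beta$ be a child of a node. The pair $(\beta,e)$ is \emph{admissible} over $F$ if:
\begin{enumerate}
\item[(a)] $\Phi_e(\beta,c_i)$ is a $d$-th power in $F(\beta)$ for infinitely many $i$;
\item[(b)] either $e$ is asymmetric, or $e$ is the constant pattern $2$ and $\beta\in F(f(\beta))$.
\end{enumerate}
\end{definition}

By \eqref{root}, $\Phi_e(\beta,c_i)$ is a $d$-th power in $F(\beta)$ if $\prod_\zeta\chi_{\zeta\beta,i}^{e(\zeta)}=1$. The reason for the definition of a pattern is that
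\begin{equation}\label{form}
\mathrm dX/Y\ \text{ is regular on the smooth projective model of each component of }Y^d=R_e(X).
\end{equation}
At the finite branch points this holds because $e(\zeta)<d$, and at infinity because $Y$ has the same order as $X^2$.

\begin{proposition}\label{admissible}
Suppose that $d\ge5$ and $H$ has an open solvable subgroup, or that $d=4$ and $H$ has an open abelian subgroup. Then there is an admissible pair over $F$.
\end{proposition}
\begin{proof}
We first treat the setting of Lemma \ref{commutator}. Patterns are zero where unspecified. If $\varepsilon\ne\pm1$ and $d\ge4$, let $e$ take the values $(d-1,2,d-1)$ at $(1,\varepsilon,\varepsilon^2)$. It is asymmetric, and the corresponding product of characters is $\psi_{\beta,i}/\psi_{\varepsilon\beta,i}=1$. If $\varepsilon=-1$, then $\psi_{z,i}=\psi_{-z,i}=\psi_{z,i}^{-1}$. For $d\ge6$ let $e$ take the values $(d-2,d-2,2,2)$ at $(1,\rho,-1,-\rho)$. It is asymmetric, and the product is $\psi_{\beta,i}^2\psi_{\rho\beta,i}^2=1$.

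\textbf{Case $d\ge5$.} If $H$ is infinite then it has a non-trivial abelian normal subgroup, and we are done by the above. If $H$ is finite, choose a node $y$ with $H_y$ minimal. Then $H_y$ fixes all descendants of $y$, and any child of $y$ is admissible with the constant pattern.

\textbf{Case $d=4$.} Let $A$ be an open abelian normal subgroup, and choose a node $x$ with $H_xA$ minimal. From now on we only consider descendants of $x$. If $\beta$ is a child of $y$ then $H_\beta A=H_yA$, hence $H_y=H_\beta A_y$ and $\chi_{y,1}(H_y)=\chi_{y,1}(A_y)$.

If this group is $\mu_4$ for some $y$, the first pattern above applies. Otherwise all the $\chi_{y,i}$ take values in $\{\pm1\}$, by \eqref{formulas}. If moreover some $\chi_{y,1}$ is trivial, a child of $y$ is admissible with the constant pattern. So we may assume that $\chi_{y,1}(A_y)=\{\pm1\}$ for every $y$. Then Lemma \ref{commutator} applies at every node with $\varepsilon=-1$.

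The asymmetric patterns with values $(3,2,3,0)$, $(0,3,2,3)$ and $(1,1,3,3)$ at $(1,\rho,-1,-\rho)$ give the characters $\psi_{\beta,i}$, $\psi_{\rho\beta,i}$ and $\psi_{\beta,i}\psi_{\rho\beta,i}$. It suffices to find $\beta$ such that, for each large $i$, one of these three is trivial.

Suppose first that there are a node $y$, a child $\beta$ of $y$ and $\tau\in A$ with $\tau y=-y$ and $\tau^2\beta=-\beta$. Let $h\in H_\beta$ and $g=\tau^{-1}h\tau h^{-1}\in A_y$. Since $A$ is abelian and normal, $\tau^{-2}h\tau^2h^{-1}=g^2$. If $\psi_{y,1}(h)=1$ then $g$ fixes $\beta$, and so $\psi_{z,i}(h)=\chi_{z,i}(g)^2=1$ for all $z\in\mu_4\beta$. Thus $\psi_{\beta,i}$ and $\psi_{\rho\beta,i}$ are trivial on a common subgroup of index at most $2$ in $H_\beta$, which is enough.

If there are no such $y,\beta,\tau$, then for every node $z$ and every $g\in A_z$ the square $g^2$ fixes $f^{-2}(z)$ pointwise. The orbits of $A_z$ on $f^{-m}(z)$ have $2^m$ elements. Hence for $i\ge3$ the element $g$ is not transitive on any $A_z$-orbit in $f^{-(i-1)}(z)$. The abelian group $A_z$ permutes transitively the cycles of $g$ in such an orbit. Their number is therefore even, and they all contribute the same sign to \eqref{formulas}. So $\chi_{z,i}$ is trivial on $A_z$, and $\psi_{z,i}=1$ by Lemma \ref{commutator}.
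\end{proof}

\section{Limits of number fields of bounded degree}
We will turn a sequence of counterexamples into a single one over a larger field. Fix a non-principal ultrafilter on the positive integers; ``almost all $n$'' refers to it. Let $k\subseteq K_n\subset\Qb$ be number fields with $[K_n:\Q]\le D$. We call their ultraproduct $\KK$ a \emph{limit field}, and we denote by $\kk\subseteq\KK$ the ultrapower of $k$. Algebraic closures are taken in the ultrapower of $\Qb$. The following facts are direct consequences of \L o\'s's theorem.

\begin{enumerate}
\item[(L1)] The extension $\KK/\kk$ is finite, and every finite extension of $\KK$ is a limit field, for a larger $D$.
\item[(L2)] An element $(x_n)$ of $\KK$ is algebraic over $\Q$ exactly when $x_n$ takes the same value for almost all $n$. So $\KK\cap\Qb$ is a number field and, by Northcott's theorem, a sequence of bounded height is algebraic.
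\item[(L3)] Let $P=(P_n)$ be a $\KK$-point of a $k$-variety and $Z$ its Zariski closure over $k$. Then almost all $P_n$ lie in $Z$, and they are dense in $Z$.
\item[(L4)] Let $a=(a_n)$ and $\alpha=(\alpha_n)$. If $G_n(f_{a_n},\alpha_n)$ has derived length at most $\ell$ for every $n$, then so does $G_\infty(f_a,\alpha)$ over $\KK$.
\end{enumerate}
For (L4), note that for fixed $m$ the ultraproduct of the fields $K_n(f_{a_n}^{-m}(\alpha_n))$ splits $f_a^m-\alpha$, and its Galois group over $\KK$ is isomorphic to $G_m(f_{a_n},\alpha_n)$ for almost all $n$.

We need two diophantine properties of limit fields. The use of Castelnuovo's inequality in the first is modelled on \cite{DP}.

\begin{lemma}\label{ramification}
Let $t\in\KK$ be transcendental, and let $\mathcal F\subseteq\KK\Qb$ be an algebraic extension of $\Qb(t)$. There is a finite subextension $F_0$ such that, for all finite extensions $F_0\subseteq F_1\subseteq F_2$ inside $\mathcal F$, the ramification divisor of $F_2/F_1$ has degree at most $4D[F_2:F_1]$.
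\end{lemma}
\begin{proof}
Put $k'=\KK\cap\Qb$, and write an element of $\mathcal F$ as a $\KK$-linear combination of a basis of a finite Galois extension of $k'$. The coefficients are $\Qb$-linear combinations of its conjugates over $\KK$, so they are algebraic over $\Q(t)$. Thus every finite subextension of $\mathcal F$ lies in $F\Qb$, where $F\subset\KK$ is the function field of a geometrically integral curve over $k'$. By (L3) this curve has infinitely many points of degree at most $D$. By Frey's theorem \cite{Fre}, such a curve has geometric gonality at most $2D$.

Gonality cannot increase on passing to a subfield. Hence there is a finite subextension $F_0$ of maximal gonality $\gamma\le2D$, and all larger ones have gonality $\gamma$. Let $\varphi\in F_2$ have degree $\gamma$. Its degree in $F_1(\varphi)$ is $\gamma/[F_2:F_1(\varphi)]$, so $F_2=F_1(\varphi)$. With $m=[F_2:F_1]$, Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} gives $g(F_2)\le m\,g(F_1)+(m-1)(\gamma-1)$. By Riemann--Hurwitz the ramification divisor has degree at most $2\gamma(m-1)$.
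\end{proof}

\begin{lemma}\label{faltings}
Let $J$ be an abelian variety over $k$ and $\omega$ an invariant differential on $J$. Let $Q_1,Q_2,\ldots\in J(\kk)$ have coordinates in a field of finite transcendence degree $r$. Then the $Q_i^*\omega$ span a $\Qb$-subspace of $\Omega_{\overline{\KK}/\Qb}$ of dimension at most $r$.
\end{lemma}
\begin{proof}
The Zariski closure $Z\subseteq J^m$ of $(Q_1,\dots,Q_m)$ is irreducible of dimension at most $r$, and $Z(k)$ is dense by (L3). By Faltings' theorem \cite{Fal}, such a subvariety is a translate of an abelian subvariety. So the restrictions to $Z$ of the invariant differentials of $J^m$ form a space of dimension $\dim Z$.
\end{proof}

\section{One-parameter families}
In this section we prove the following result, for every $d\ge2$.

\begin{theorem}\label{curves}
Let $\KK$ be a limit field, and let $a\in\KK^\times$ and $\alpha\in\KK$ generate a field of transcendence degree at most $1$. If $f_a$ is not special, then $G_\infty(f_a,\alpha)$ is non-abelian over $\KK$.
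\end{theorem}

\subsection{Infinite critical orbit}

\begin{proposition}\label{infinite}
Let $\mu_d\subset\KK$, and let $a,\beta\in\KK^\times$ generate a field of transcendence degree at most $1$. Suppose that $f_a$ is not PCF and that all elements of $\mu_d\beta$ are regular. Let $e\colon\mu_d\to\{0,\dots,d-1\}$ be non-zero at two points at least. Then $\prod_\zeta(\zeta\beta-c_i)^{e(\zeta)}$ is a $d$-th power in $\KK$ for only finitely many $i$.
\end{proposition}
\begin{proof}
Suppose not. Let $k'=\KK\cap\Qb$ and $F=k'(a,\beta)$, and let $M\subseteq\KK$ be generated over $F$ by the $d$-th roots in question. The curve
$$Y^d=\prod_\zeta(\zeta\beta-f^2(X))^{e(\zeta)}$$
has infinitely many $M$-points, with $X=c_{i-2}$. Each geometric component is a Galois cover of the line with at least $2d^2\ge8$ branch points, so it has genus at least $2$. Such a curve has finitely many points over any finitely generated field \cite[Chapter VI]{FW}. Therefore $M/F$ is infinite.

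This is absurd if $F=k'$. Otherwise, since $k'$ is algebraically closed in $M$, the extension $M\Qb/F\Qb$ is infinite and abelian of exponent dividing $d$. Take $F_0\supseteq F\Qb$ as in Lemma \ref{ramification} for $\mathcal F=M\Qb$. The fundamental group of a punctured curve is finitely generated, so $M\Qb/F_0$ is ramified at infinitely many places. A finite Galois subextension ramified at more than $8D$ places contradicts that lemma.
\end{proof}

\subsection{A fixed polynomial}
In this subsection $a\in\Qb^\times$, the polynomial $f=f_a$ is not special, $\alpha$ is transcendental, and $\Gamma$ denotes $G_\infty(f,\alpha)$ over $\Qb(\alpha)$.

\begin{lemma}\label{nonormal}
The group $\Gamma$ has no non-trivial abelian normal subgroup.
\end{lemma}
\begin{proof}
Let $A$ be one, and take $\sigma,\beta$ as in Lemma \ref{commutator} with $\varepsilon\ne1$. The identity $\psi_{\varepsilon\beta,1}=\psi_{\beta,1}$ says that $(\beta-1)(\varepsilon^2\beta-1)/(\varepsilon\beta-1)^2$ is a $d$-th power in the rational function field $\Qb(\beta)$. This forces $d=2$.

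Passing to the subtree rooted at $f(\beta)$, we may assume that $A$ swaps the children of $\alpha$. Suppose that $A_y$ swaps the children $\pm z$ of a node $y$. As $(z+1)/(z-1)$ is not a square in $\Qb(z)$, we have $\psi_{\pm z,1}\ne1$. By Lemma \ref{commutator}, $A_z$ then swaps the children of $z$, and also those of $-z$. By induction $A$ is transitive on every level, so it acts there through a regular abelian $2$-group. The fixed points of an element of $\Gamma$ on that level, if there are any, are in bijection with its centralizer in this group. Their number is thus a power of $2$.

A generator of inertia above $\alpha=c$ has cycle type on level $n$ given by the multiplicities of the roots of $f^n-c$. If $c_3\notin\{c_1,c_2\}$, then $f^3-c_3$ has exactly $6$ simple roots, a contradiction. The case $c_3=c_2$ is $a=-2$, which is excluded. The case $c_3=c_1$ is $a=-1$. Here $f^4=x^4(2-x^2)^2q(x)$, where $q=2-x^4(2-x^2)^2$ has $8$ simple roots. The square of a generator of inertia above $0$ then has $12$ fixed points on level $4$, again a contradiction.
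\end{proof}

\begin{proposition}\label{fixed}
If $a$ and $\alpha$ lie in a limit field $\KK$, then $G_\infty(f,\alpha)$ is non-abelian over $\KK$.
\end{proposition}
\begin{proof}
Otherwise the closed subgroup $H\le\Gamma$ given by the Galois group over $\KK\Qb$ is abelian. Lemma \ref{ramification} applies to its fixed field. Let $I\le\Gamma$ be an inertia group above $\alpha=\infty$. It is topologically generated by an element $\tau$ acting as a $d^n$-cycle on level $n$. For an open subgroup $U$, the number of places above $\infty$ in its fixed field is
$$\nu(U)=\#(U\backslash\Gamma/I)=[\Gamma:U]\int_\Gamma\frac{\mathrm dg}{[gIg^{-1}:gIg^{-1}\cap U]},$$
with $\mathrm dg$ the Haar probability measure. Let $H\le U_2\le U_1$ be open subgroups with $U_1$ sufficiently small. Counting ramification above $\infty$ in Lemma \ref{ramification} gives $[U_1:U_2]\nu(U_1)-\nu(U_2)\le4D[U_1:U_2]$. Dividing by $[U_1:U_2]$ and letting $U_2$ decrease to $H$, we get
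\begin{equation}\label{cusps}
\nu(U_1)\le4D+[\Gamma:U_1]\int_\Gamma\frac{\mathrm dg}{[gIg^{-1}:gIg^{-1}\cap H]}.
\end{equation}

Suppose that the integral in \eqref{cusps} vanishes. Then $H\backslash\Gamma/I$ is finite, so $HI$ is open and contains an open normal subgroup $V$ of $\Gamma$. The open subgroup $M=HV\cap VI$ lies in $HI$. If $h\iota\in M$ with $h\in H$ and $\iota\in I$, then $h\in VI$, so $h$ and $\iota$ both lie in $M$. Hence $M=(H\cap M)(I\cap M)$. A product of two abelian subgroups is metabelian, by It\^o's theorem \cite{Ito}. So the normal core of $M$ is infinite and metabelian, and the last non-trivial term of its derived series contradicts Lemma \ref{nonormal}.

Suppose instead that the integral is positive. Then $S=\{g:g\tau^mg^{-1}\in H\}$ has positive measure for some $m\ge1$, so $S^{-1}S$ contains an open normal subgroup $V$ by Steinhaus' theorem. As $H$ is abelian, the $V$-conjugates of $\tau^m$ commute with each other. Replacing $m$ by a multiple, we may assume that $\tau^m\in V$. These conjugates then generate a non-trivial abelian normal subgroup of $V$. By Fitting's theorem its finitely many $\Gamma$-conjugates generate a nilpotent group, whose centre contradicts Lemma \ref{nonormal}.
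\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Suppose that the group is abelian. By (L1) and Lemma \ref{regular} we may assume that $\mu_d\subset\KK$ and that $\alpha$ is regular. If $f_a$ is not PCF, then Corollary \ref{ratio} contradicts Proposition \ref{infinite} over $\KK(\beta)$, with $e(\varepsilon)=1$, $e(1)=d-1$ and $e=0$ elsewhere. So $f_a$ is PCF and $a$ is algebraic. By Proposition \ref{fixed}, $\alpha$ is algebraic too. Then the Galois group over $\KK$ equals the one over the number field $\KK\cap\Qb$. Since $T_d$ is not unicritical for $d\ge3$, Theorem \ref{AP} shows that $f_a$ is special.
\end{proof}

\section{The two-parameter family}
Here we deal with algebraically independent $a$ and $\alpha$, and complete the proofs of Theorems \ref{main} and \ref{solvable}.

\begin{theorem}\label{trace}
Let $d\ge3$, and assume that $\mu_d\subset k$ if $d\ge4$. Let $a,\alpha\in\KK$ be algebraically independent over $\Q$. Then there is no admissible pair over $\kk(a,\alpha)$.
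\end{theorem}

Note that the definition of an admissible pair also makes sense for $d=3$ when $\mu_3\not\subset k$: the only pattern is then the constant one, and $R_e=(X^3-1)^2$.

\subsection{The critical orbit determines the pair}
The next two lemmas will prevent cancellation in a trace.

\begin{lemma}\label{mobius}
Let $d\ge3$, let $a,a'$ be transcendental elements of an algebraically closed field, and put $c_i=c_i(a)$, $c_i'=c_i(a')$. If a M\"obius transformation $M$ satisfies $M(c_i)=c'_i$ for infinitely many $i$, then $M$ is the identity and $a=a'$.
\end{lemma}
\begin{proof}
The $c_i$ are distinct, and all the $c_i,c'_i$ lie in a finitely generated ring. We use the Siegel--Lang theorem \cite{Lan}: an affine curve of positive genus, or with at least three points at infinity, has finitely many points over such a ring.

If $M(x)=q+r/(x-p)$ with $r\ne0$, infinitely many points $(c_{i-2},c_i')$ lie on $(f_a^2(X)-p)(Y-q)=r$. This is impossible, because $f_a^2-p$ has at least two distinct roots. So $M(x)=\lambda x+\mu$, and infinitely many $(c_{i-1},c'_{i-1})$ lie on
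$$a'Y^d-\lambda aX^d=\lambda+\mu-1.$$
This curve has positive genus unless $\lambda+\mu=1$. Hence $\lambda+\mu=1$, and there is $\lambda_1$ with $\lambda_1^d=\lambda a/a'$ such that $c'_{i-1}=\lambda_1c_{i-1}$ infinitely often. The same argument applied to $x\mapsto\lambda_1x$ gives $\lambda_1=1$. Thus $\lambda a=a'$, and the identity map satisfies the hypothesis too. Applying this conclusion to the identity gives $a=a'$. So $\lambda=1$ and $\mu=0$.
\end{proof}

\begin{lemma}\label{rigidity}
Let $d\ge3$. Let $(a,\beta)$ and $(a',\beta')$ be two pairs of regular functions on an integral affine variety $U$ over $\Qb$, each pair being algebraically independent. Let $R\in\Qb[X]$ satisfy $R(0)\ne0$ and $R\notin\Qb[X^m]$ for all $m>1$, and put $\Phi(X,C)=C^{\deg R}R(X/C)$. If
$$u_i=\Phi(\beta,c_i(a))/\Phi(\beta',c_i(a'))$$
is a unit on $U$ for infinitely many $i$, then $(a,\beta)=(a',\beta')$.
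\end{lemma}
\begin{proof}
We keep the notation $c_i,c_i'$, and only consider indices for which $u_i$ is a unit. Complete $\beta,a$ to a transcendence basis $\beta,a,t_1,\dots,t_r$ of $\Qb(U)$, and let $E_0$ be the algebraic closure of $\Qb(a,t_1,\dots,t_r)$. Then $E_0\Qb(U)$ is the function field of a smooth projective curve over $E_0$, on which $a$ is constant and $\beta$ is not. All regular functions on $U$ have their poles in a fixed finite set $S$ of points of this curve. In particular the divisor of $u_i$ is supported on $S$.

We first show that $a'\in E_0$. Let $\xi$ be a root of $R$. The functions $\Phi(\beta,c_i)$ have bounded degree, so $\beta'-\xi c_i'$ has a bounded number of distinct zeros. Put
$$w=\frac{\xi a'(c'_{i-1})^d}{\beta'-\xi},\qquad\text{so that}\qquad 1-w=\frac{\beta'-\xi c'_i}{\beta'-\xi}.$$
Then $\deg w=d\deg c'_{i-1}+O(1)$, while $\#w^{-1}\{0,1,\infty\}\le\deg c'_{i-1}+O(1)$. By Riemann--Hurwitz, $\deg c'_{i-1}$ is bounded. This forces $a'$ to be constant.

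Now the $u_i$ have bounded degree, so infinitely many have the same divisor. These are constant multiples of a single function $u$. Let $W$ and $W'$ be the $E_0$-spans of the corresponding $\Phi(\beta,c_i)$ and $\Phi(\beta',c'_i)$, so that $W=uW'$. By Vandermonde, $W$ is spanned by the $\beta^j$ such that $X^j$ occurs in $R$. By the hypothesis on $R$, the ratios of elements of $W$ generate $E_0(\beta)$. The same holds for $W'$ and $E_0(\beta')$. Hence $\beta'=M(\beta)$ for some $M\in\mathrm{PGL}_2(E_0)$.

For large $i$ the zeros of $\Phi(X,c_i)$ avoid $\beta(S)$. They are therefore zeros of $\Phi(M(X),c_i')$, with the same multiplicities. So for some root $\xi'$ of $R$ we have $M(\xi c_i)=\xi'c'_i$ infinitely often. By Lemma \ref{mobius}, $a=a'$ and $M(X)=\eta X$ with $\eta=\xi'/\xi$. Comparing zeros and constant terms gives $R(\eta X)=R(X)$, so $\eta=1$.
\end{proof}

\subsection{Traces of differentials}

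\begin{proof}[Proof of Theorem \ref{trace}]
Let $(\beta,e)$ be admissible. Then $a$ and $\beta$ are algebraically independent, and $L=\kk(a,\beta)$ is a finite extension of $\kk$ containing $\alpha$. Since $\Phi_e$ is homogeneous of degree $2d$, for infinitely many $i$ there is an $L$-point
$$P_i=(\beta/c_i,\,y_i)\quad\text{on}\quad Y^d=R_e(X).$$
The geometric components of this curve are defined over $k$. Keep only an infinite set of $i$ for which $P_i$ lies on the same component, and let $J$ be the Jacobian of its smooth projective model $\mathcal C$. Choose a $k$-rational divisor $B$ on $\mathcal C$ of positive degree, and let $j\colon\mathcal C\to J$ send $P$ to the class of $(\deg B)P-B$. By \eqref{form} there is an invariant differential $\omega$ with $j^*\omega=\mathrm dX/Y$. With $\tau$ running over the $\kk$-embeddings of $L$ into $\overline{\KK}$, put
$$Q_i=\sum_\tau j(\tau P_i)\in J(\kk),\qquad \theta_i=Q_i^*\omega=\sum_\tau\frac{\mathrm d(\tau\beta/\tau c_i)}{\tau y_i}.$$
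Let $E$ be the field generated over $\Qb$ by all the $\tau a$ and $\tau\beta$. The coordinates of the $Q_i$ are algebraic over $E$. By Lemma \ref{faltings}, the $\theta_i$ span a finite-dimensional space over $\Qb$.

By Kummer theory, the extension $E'$ of $E$ generated by all $d$-th roots is a direct sum of $E$-lines indexed by $E^\times/E^{\times d}$. This grades the subspace $E'\otimes_E\Omega_{E/\Qb}$ of $\Omega_{\overline\KK/\Qb}$. The term of $\theta_i$ indexed by $\tau$ is non-zero and homogeneous of degree $\delta_{\tau,i}^{-1}$, where $\delta_{\tau,i}$ is the class of $\Phi_e(\tau\beta,\tau c_i)$. We claim that for large $i$:
\begin{enumerate}
\item[(i)] the classes $\delta_{\mathrm{id},i}$ are pairwise distinct;
\item[(ii)] $\delta_{\tau,i}\ne\delta_{\mathrm{id},i}$ whenever $\tau\ne\mathrm{id}$.
\end{enumerate}
By (ii), $\theta_i$ has a non-zero component of degree $\delta_{\mathrm{id},i}^{-1}$. By (i), infinitely many degrees then occur in a finite-dimensional space. This contradiction proves the theorem.

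To prove the claim, choose a smooth affine model $U$ of $E$ such that every $(\tau a,\tau\beta)$ defines a smooth morphism $U\to\mathbb G_m^2$. The curves $\zeta y=c_i(x)$ in $\mathbb G_m^2$ are smooth, irreducible and pairwise distinct, and for fixed $i$ they are disjoint. Hence, for each $\tau$, the divisors of the functions $\zeta\,\tau\beta-\tau c_i$ on $U$ are reduced and have no common components. They are non-zero for large $i$, because the image of $U$ is open. This gives (i).

It also shows that the divisor of $\Phi_e(\tau\beta,\tau c_i)$ has all its multiplicities in $\{0,\dots,d-1\}$. So if $\delta_{\tau,i}=\delta_{\mathrm{id},i}$, then $\Phi_e(\beta,c_i)/\Phi_e(\tau\beta,\tau c_i)$ is a unit on $U$. Suppose that this happens for infinitely many $i$. If $e$ is asymmetric, Lemma \ref{rigidity} applies with $R=R_e$, and $\tau=\mathrm{id}$. If $e$ is constant, then
$$\Phi_e(\beta,c_i)=(\beta^d-c_i^d)^2=a^{-2}(f(\beta)-c_{i+1})^2.$$
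Lemma \ref{rigidity} with $R=X-1$ now shows that $\tau$ fixes $a$ and $f(\beta)$. In this case $L=\kk(a,f(\beta))$ by admissibility, so again $\tau=\mathrm{id}$. This gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, then for every $n$ there are a number field $K_n$ of bounded degree and $(a_n,\alpha_n)\in K_n^\times\times K_n$ with $G_n(f_{a_n},\alpha_n)$ abelian. We may enlarge $K_n$ to contain $k=\Q(\mu_d)$. By (L4), $G_\infty(f_a,\alpha)$ is abelian over the limit field $\KK$. By Theorem \ref{curves}, $a$ and $\alpha$ are algebraically independent; in particular $\alpha$ is regular. By (L1), the Galois group over $\kk(a,\alpha)$ has an open abelian subgroup. Proposition \ref{admissible} now contradicts Theorem \ref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
Form $\KK,a,\alpha$ from a sequence of counterexamples in the same way. By (L2), $f_a$ is not PCF. Enlarging $\KK$, we may replace $\alpha$ by a regular node. The Galois group over $\kk(a,\alpha)$ has an open solvable subgroup, so Proposition \ref{admissible} gives an admissible pair $(\beta,e)$. This contradicts Theorem \ref{trace} if $a$ and $\alpha$ are algebraically independent, and Proposition \ref{infinite} over $\KK(\beta)$ if they are not.
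\end{proof}

\section{Polynomials of small degree}
For part (3) of Theorem \ref{low} we use Runge's classical method, in a version with parameters; compare \cite{Bom}. We denote by $h$ the absolute logarithmic height.

\begin{lemma}\label{runge}
Let $p$ be a prime, $k$ a number field containing $\mu_p$, and $T$ a finite tuple of variables. Let $P_1,\dots,P_m\in k[T][X]$ be monic in $X$, of degrees divisible by $p$, and independent modulo $p$-th powers in $k(T,X)^\times$. Let $s<p^m$. There are a non-zero $\Delta\in k[T]$ and a constant $C$ with the following property. Let $K\supseteq k$ be a number field, $t$ a tuple in $K$ with $\Delta(t)\ne0$, and $x\in K$ with $|x|_v>1$ for at most $s$ places $v$ of $K$. If all the $P_j(t,x)$ are $p$-th powers in $K$, then $h(x)\le C(h(t)+1)$.
\end{lemma}
\begin{proof}
The ring $\mathcal A=k[T,X,Y_1,\dots,Y_m]/(Y_j^p-P_j)_j$ is a domain, free of rank $p^m$ over $k[T,X]$. The binomial series gives $p^m$ expansions $\mathcal A\to k[T]((1/X))$, one for each choice of the leading coefficients of the $Y_j$ in $\mu_p$. Let $\Xi$ be a set of at most $s$ expansions. The elements of $\mathcal A$ whose coordinates have degree less than $M$ in $X$ form a free $k[T]$-module of rank $p^mM$. Requiring all expansions in $\Xi$ to be $O(1/X)$ imposes at most $sM+O(1)$ linear conditions. So there is a non-zero solution $\Psi_\Xi$. Let $\Delta$ be the product over all $\Xi$ of the leading coefficients in $X$ of the norms of the $\Psi_\Xi$.

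Write $P_j(t,x)=y_j^p$. By a \emph{bound} we mean a quantity $B_v=C_v\max(1,|t|_v)^{C_0}$, where $C_0$ is fixed, and $C_v\ge1$ depends only on the place of $k$ below $v$ and equals $1$ for all but finitely many of these. The coefficient of $X^{-n}$ in each of our finitely many series is at most $B_v^{|n|+1}$, for some bound $B_v$. Hence, for a larger bound, the following holds whenever $|x|_v>B_v$: the series converge at $(t,x)$, one of the expansions yields the values $y_j$, and $|\Psi_\Xi(t,x,y)|_v\le B_v/|x|_v$ for every $\Xi$ containing it.

There are at most $s$ such places; let $\Xi$ consist of their expansions. Estimating trivially at the other places, we find a bound $B'_v$ with $|\Psi_\Xi(t,x,y)|_v\le B_v'/\max(1,|x|_v)$ for all $v$. If $\Psi_\Xi(t,x,y)\ne0$, the product formula gives the result. Otherwise $x$ is a root of the norm of $\Psi_\Xi$ specialized at $t$. This is a non-zero polynomial of height $O(h(t)+1)$, and the result follows again.
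\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
A sequence of counterexamples gives a limit field $\KK$ and a pair $(f_a,\alpha)$, with $f_a$ non-special and $G_\infty(f_a,\alpha)$ abelian. By Theorem \ref{curves}, $a$ and $\alpha$ are algebraically independent. This settles (2). Over $\Qb$ the polynomial $f_a$ is conjugate to $x^d+b$ with $b^{d-1}=a$, and if the latter is PCF then $h(b)\le\log2$ by \cite[Lemma 4.1]{FP23}. So (1) follows from (L2).

In case (3), let $g=x^d+b$ be the limit of the given polynomials. Then $g(bx)=bf_a(x)$, and we put $b_i=g^i(0)=bc_i$. After a finite extension of $\KK$, Corollary \ref{ratio} provides a node $\gamma=b\beta\in\KK$ of the tree of $g$ and $\varepsilon\ne1$ such that every $(\varepsilon\gamma-b_i)/(\gamma-b_i)$ is a $d$-th power in $\KK$. Fix a prime $p\mid d$; we may assume that $\mu_{pd}\subset k$. The elements $b,\gamma$ are algebraically independent. As $g$ is monic, there is $s'$ such that, for almost all $n$, the $n$-th components of $\gamma$ and of all the $b_i$ exceed $1$ in absolute value at no more than $s'$ places. Choose $m$ with $p^m>s'$. For $1\le j\le m$ consider
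$$P_j=(X-b_j)(X-\varepsilon^{-1}b_j)^{p-1},\qquad \widetilde P_j=(g^j(X)-\gamma)(g^j(X)-\varepsilon\gamma)^{p-1},$$
with parameters $b$ and $(b,\gamma)$ respectively. Each family is independent modulo $p$-th powers, since its displayed factors are distinct irreducible polynomials. The values $P_j(\gamma)$ and $\widetilde P_j(b_i)$ are $p$-th powers in $\KK$. So for each $i$, Lemma \ref{runge} gives, in almost all components,
$$h(\gamma)\le C(h(b)+1),\qquad h(b_i)\le C(h(b)+h(\gamma)+1),$$
with $C$ independent of $i$. But $h(b_i)=d^{i-1}h(b)+O_i(1)$. Taking $i$ large, we see that almost all components of $b$ have bounded height. By (L2), $b$ is algebraic, a contradiction.

In case (4) take $k=K_n=K$, so that $\KK=\kk$ does not contain $\sqrt{-3}$. An element of $\kk$ with a cube root in an abelian extension is then a cube in $\kk$. Hence $\alpha$ has a child $\beta\in\kk$. By \eqref{root}, the element $\beta^3-c_i^3=\prod_\zeta(\zeta\beta-c_i)$ has a cube root in $\kk(T_\infty(f_a,\alpha))$, so it is a cube in $\kk$. Thus $\beta$ is admissible with the constant pattern, contradicting Theorem \ref{trace}.
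\end{proof}

\begin{remark}\label{barrier}
For $d=2$ there are no patterns. For $d=3$ there is only the constant one, whose differential can have trace zero when the children of a node are conjugate. This is why Theorem \ref{main} requires $d\ge4$. On the other hand, Lang's conjecture on varieties of general type implies that the number of points on a curve of genus $g\ge2$ over a number field is bounded in terms of $g$ and the degree of the field \cite{CHM,Pac}. Such a curve would then have finitely many points over a limit field. By Corollary \ref{ratio} and the curve in the proof of Proposition \ref{infinite}, an abelian pair over a limit field would be PCF, and Theorem \ref{curves} would apply. So Lang's conjecture implies Theorem \ref{main} for non-special polynomials of degrees $2$ and $3$.
\end{remark}

\section{Finiteness of abelian pairs at level four}
It remains to prove Theorem \ref{four}. The first part rests on the following lemma, in which the finite set does not depend on $a$.

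\begin{lemma}\label{twolevels}
Let $d\ge4$ and let $K\supset\mu_d$ be a number field. There is a finite set $\Sigma_K\subset\Qb$ with the following property. Let $(a,y)\in K^\times\times K$, and suppose that $G_2(f_a,y)$ is abelian and is either trivial or acts non-trivially on the children of $y$. Then these children lie in $\Sigma_K$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the smooth projective curve with function field generated over $K(X)$ by elements $u_\zeta$, $\zeta\in\mu_d$, where $u_\zeta^d=(\zeta X-1)/(X-1)$ and $u_1=1$. It is a geometrically connected Galois cover of the line with coordinate $X^d$, unramified outside $0,1,\infty$. Let $B$ be the subgroup of the Galois group fixing $X$. For a pattern $e$, the function $Y_e=(X-1)^2\prod u_\zeta^{e(\zeta)}$ satisfies $Y_e^d=R_e(X)$, so $\omega_e=\mathrm dX/Y_e$ is regular on $\mathcal C$. The group $B$ acts on the $\omega_e$ by distinct characters. The whole group permutes the lines they span by translating the patterns.

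Let $\beta$ be a child of $y$. We may assume that $\beta^d\ne0,1$. If $\gamma_\zeta$ is a child of $\zeta\beta$, then $X=\beta$, $u_\zeta=\gamma_\zeta/\gamma_1$ is a point of $\mathcal C$ above $\beta^d\in K$. Let $Z$ be its decomposition group, a quotient of $G_2(f_a,y)$. Then $\beta^d$ lifts to a $K$-point of $\mathcal C/Z$. There are finitely many possible $Z$, so by Faltings' theorem it suffices to show that $\mathcal C/Z$ has genus at least $2$. This is clear if $Z=1$, as there are at least two patterns.

Otherwise some $\sigma\in G_2(f_a,y)$ sends $\beta$ to $\varepsilon\beta$ with $\varepsilon\ne1$. An element fixing $\beta$ commutes with $\sigma$, so it multiplies $\gamma_\zeta$ and $\gamma_{\varepsilon\zeta}$ by the same root of unity. Hence $Z\cap B$ fixes $\omega_e$ whenever the sum of $e$ over each coset of $\langle\varepsilon\rangle$ is divisible by $d$. If $e$ is also asymmetric, then $\sum_{g\in Z}g\omega_e\ne0$. Two such patterns that are not translates of each other give independent regular differentials on $\mathcal C/Z$. If $\varepsilon\ne-1$, take the values $(d-1,2,d-1)$ and $(d-2,3,d-1)$ at $(1,\varepsilon,\varepsilon^2)$. If $\varepsilon=-1$, take $(1,1,d-1,d-1)$ and $(2,1,d-2,d-1)$ at $(1,\rho,-1,-\rho)$.
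\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
(1) We may assume that $\mu_d\subset K$. Suppose that $y\in K$ and that $G_3(f_a,y)$ is abelian. If Lemma \ref{twolevels} does not apply to $y$, then the children of $y$ lie in $K$ and some grandchild does not, so it applies to a child of $y$. In either case
\begin{equation}\label{pinned}
y\in f_a(\Sigma_K)\cup f_a^2(\Sigma_K).
\end{equation}
Now let $G_4(f_a,\alpha)$ be abelian and let $\beta$ be a child of $\alpha$. By the lemma, $\beta$ lies in the fixed number field $K'=K(\Sigma_K)$. Apply \eqref{pinned} over $K'$ to $\beta$ and to $\rho\beta$. We get $\beta=P(a)$ and $\rho\beta=Q(a)$, where $P$ and $Q$ belong to the finite set of polynomials $a\mapsto f_a^j(\delta)$ with $j\in\{1,2\}$ and $\delta\in\Sigma_{K'}$. These all have constant term $1$, so $\rho P-Q$ is a non-zero polynomial vanishing at $a$. This leaves finitely many possibilities for $a$, and hence for $\alpha=f_a(P(a))$.

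(2) Put $m=d$ if $d$ is odd and $m=d/2$ otherwise, so that $m\ge3$. Suppose that $q\in\Q$ has a $d$-th root in $\Q^{\mathrm{ab}}$. Then $|q|^{1/d}$ is totally real, so its square is rational, and $|q|$ is an $m$-th power in $\Q$.

Suppose that $y\in\Q$ and that $G_2(f_a,y)$ is abelian, and put $t=(y-1)/a$. With $\beta$ and $\gamma_\zeta$ as above, $t=\beta^d$ and $t-1=\pm(a\prod\gamma_\zeta)^d$. So $|t|$ and $|t-1|$ are $m$-th powers. By Fermat's Last Theorem \cite{Wil} we get $t\in\{0,1\}$, that is, $y\in\{1,1+a\}$.

Let $G_3(f_a,\alpha)$ be abelian. If $\alpha=1$ then $G_2(f_a,0)$ is abelian, so $a=-1$. Otherwise $\alpha=1+a$. In both cases $0$ and all $\zeta\in\mu_d$ are nodes of level at most $2$. Hence $-1/a$ and all the $(\zeta-1)/a$ have $d$-th roots in $\Q^{\mathrm{ab}}$. The same is then true of $\prod_{\zeta\ne1}(1-\zeta)=d$. So $d$ is an $m$-th power, which is impossible since $1<d\le2m<2^m$.
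\end{proof}

\end{document}
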